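\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\iso}{\simeq}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem*{introPlane}{Theorem~\ref{thm: plane}}
\newtheorem*{introPhantoms}{Theorem~\ref{thm: no phantoms}}
\newtheorem*{introDelPezzo}{Theorem~\ref{thm: del pezzo}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
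\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{setting}[subsection]{Setting}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Admissible subcategories via cohomology sheaves]{Admissible subcategories of del Pezzo surfaces\\ via cohomology sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of two theorems of Pirozhkov. First, every admissible subcategory in the derived category of the projective plane is generated by a part of a full exceptional collection. Second, del Pezzo surfaces have no phantom subcategories. We compare the cohomology sheaves of the two projections of a skyscraper sheaf using one spectral sequence and Serre duality, and we need no spherical functors, Fourier--Mukai kernels, Hochschild homology, or deformation theory. The same method extends the classification from the plane to all del Pezzo surfaces.
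\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

A semiorthogonal decomposition cuts the derived category of a variety into admissible subcategories, and the simplest of these are the ones generated by exceptional collections. On del Pezzo surfaces exceptional collections have been well understood for a long time \cite{drezet,gorodentsev-rudakov,gorodentsev,kuleshov-orlov}. It is a different problem to show that there are no other admissible subcategories. An arbitrary one comes with no distinguished objects, and it may even be a \emph{phantom}, that is, nonzero with zero Grothendieck group. Phantoms do exist \cite{gorchinsky-orlov,BGKS}, already on the blow-up of $\P^2$ in ten general points \cite{krah}.

Pirozhkov \cite{pirozhkov} solved this problem for the projective plane, and excluded phantoms on all del Pezzo surfaces. Both proofs rest on Addington's theorem on spherical functors \cite{addington}, by which an admissible subcategory gives an autoequivalence of an anticanonical curve. They also use the stability of admissible subcategories under deformations of objects \cite{kawatani-okawa}, and the second one passes through Hochschild homology and rational elliptic surfaces. Borisov and Kemboi \cite{borisov-kemboi} found a much shorter way to exclude phantoms, which was extended to weak del Pezzo surfaces in \cite[App.~B]{ma-xiong-yang}. It still depends on Addington's theorem, on Fourier--Mukai kernels of projection functors, and on the structure of autoequivalences of elliptic curves. For the classification on $\P^2$ we know of no proof besides Pirozhkov's.

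In this paper we prove both theorems by elementary arguments with coherent sheaves. The plane is treated in Section~\ref{sec: plane}, where no anticanonical curve is needed.

\begin{introPlane}[\cite{pirozhkov}]
  Let $\mB \subset \Dbcoh(\P^2)$ be an admissible subcategory. Then the collection $\langle \O, \O(1), \O(2) \rangle$ has a mutation such that some subcollection of it generates $\mB$.
\end{introPlane}

One more dimension count, in Section~\ref{sec: phantoms}, gives the second theorem.

\begin{introPhantoms}[\cite{pirozhkov}]
  If $S$ is a del Pezzo surface, then every nonzero admissible subcategory $\mB \subset \Dbcoh(S)$ has $K_0(\mB) \neq 0$.
\end{introPhantoms}

The paper \cite{pirozhkov} ends by asking for a classification on all del Pezzo surfaces. Our method gives one with little extra work. We are not aware of an earlier proof of this statement.

\begin{introDelPezzo}
  If $S$ is a del Pezzo surface, then every admissible subcategory of $\Dbcoh(S)$ is generated by a subcollection of a full exceptional collection.
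\end{introDelPezzo}

Here is the argument for the plane. Let $B \to \O_p \to A$ be the projection triangle of a skyscraper sheaf, with $A$ and $B$ nonzero. Let $G$ and $F$ be the direct sums of all cohomology sheaves of $B$ and $A$ respectively. These two sheaves are almost equal, as there is an exact sequence $0 \to F \to G \to \O_p \to 0$. On the other hand, the vanishing of $\RHom(B, A)$ gives
\[
  \Ext^1(G, F) = 0, \qquad \dim \Hom(G, F) = \dim \Hom(F, G(-3)).
\]
The first equation makes $F$ and $G$ torsion-free, possibly after dualizing the triangle. The second can then hold only if both sides are zero. Hence $F$ and $G$ have no common direct summand, so $B$ is a single sheaf. Duality shows that it is a vector bundle, and this bundle is automatically rigid. At this point the classical theory of exceptional bundles applies.

Several ingredients come from earlier work. We follow \cite{pirozhkov} in studying the projections of a skyscraper sheaf, in using duality to exchange them, and in finishing with the classical results on rigid bundles. The spectral sequence and the comparison of $\Hom$ with $\Ext^2$ are modeled on the proof by Kuleshov and Orlov that exceptional objects on del Pezzo surfaces are shifts of sheaves \cite[Prop.~2.10]{kuleshov-orlov}. The vanishing of $\Ext^1$ between cohomology sheaves was applied to the projection triangle in \cite[Sec.~8]{pirozhkov-curves}, for subcategories supported on curves. Lemma~\ref{lem: mukai} is a variant of a lemma of Mukai \cite[Sec.~2]{mukai}. What we add is the use of the second equation above, which together with the first replaces Addington's theorem. No result of \cite{pirozhkov} is assumed. Its auxiliary theorems on rational elliptic surfaces and on $(-1)$-curves in arbitrary surfaces are not needed, and we do not reprove them.

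\vspace{\baselineskip}

\textbf{Structure of the paper}.
Section~\ref{sec: preliminaries} lists the results we quote and proves two lemmas on sheaves. In Section~\ref{sec: projections} we apply these lemmas to the projections of a skyscraper sheaf. Section~\ref{sec: plane} deals with the plane, and Section~\ref{sec: phantoms}, which is independent of it, with phantoms. Section~\ref{sec: del pezzo} contains the classification for del Pezzo surfaces and is not used for the first two theorems.


\section{Preliminaries}
\label{sec: preliminaries}

\subsection{Conventions and notation}

The ground field $\kk$ is algebraically closed of characteristic zero, and $S$ is a smooth connected projective surface with canonical bundle $K_S$. Sheaves are coherent and are placed in degree zero. The zero sheaf counts as a vector bundle, and the empty collection counts as exceptional.

For $X \in \Dbcoh(S)$ we write $X^\vee$ for the derived dual, and we put
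\[
  \mH(X) := \bigoplus_i \mH^i(X), \qquad \rk X := \sum_i (-1)^i \rk \mH^i(X).
\]
The support of $X$ is that of the sheaf $\mH(X)$, and $X$ is \emph{torsion} if $\mH(X)$ is. Each of the conditions $\RHom(X, \O_p) \neq 0$ and $\RHom(\O_p, X) \neq 0$ is equivalent to $p \in \supp(X)$. By Riemann--Roch,
\begin{equation}
  \label{eqn: riemann-roch}
  \chi(X, Y) = - c_1(X) \cdot c_1(Y) \qquad \text{if } \rk X = \rk Y = 0.
\end{equation}

In a semiorthogonal decomposition $\Dbcoh(S) = \langle \mA, \mB \rangle$ we have $\RHom(\mB, \mA) = 0$. Both components are admissible and closed under direct summands. Every admissible subcategory $\mB$ gives a decomposition $\langle \mB^\perp, \mB \rangle$, and every exceptional collection generates an admissible subcategory. See \cite{bondal-kapranov} for these facts.

\subsection{Exceptional collections on del Pezzo surfaces}

We quote the following classical results. In the case of $\P^2$ they are also used in \cite{pirozhkov}. They play no role in the proof of Theorem~\ref{thm: no phantoms}.

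\begin{theorem}
  \label{thm: classical}
  Let $S$ be a del Pezzo surface.
  \begin{enumerate}
  \item A vector bundle $V$ with $\Ext^1(V, V) = 0$ is a direct sum of exceptional bundles \textup{(\cite[Cor.~7]{drezet}, \cite[Th.~5.2]{kuleshov-orlov})}.
  \item Exceptional bundles are slope-stable with respect to $-K_S$ \textup{(\cite[Th.~4.1]{gorodentsev-rudakov}, \cite{gorodentsev})}.
  \item Every exceptional collection is a subcollection of a full one \textup{(\cite[Th.~6.11]{kuleshov-orlov})}. On $\P^2$ every full exceptional collection is, up to shifts, a mutation of $\langle \O, \O(1), \O(2) \rangle$ \textup{(\cite[Sec.~5]{gorodentsev-rudakov}, \cite{kuleshov-orlov})}.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  \label{cor: one is enough}
  Let $S$ be a del Pezzo surface and let $\Dbcoh(S) = \langle \mA, \mB \rangle$. If one component is generated by an exceptional collection, then so is the other.
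\end{corollary}

\begin{proof}
  Complete the collection to a full one, and mutate the added objects to the appropriate side of it. They then generate the orthogonal.
\end{proof}

\subsection{Cohomology sheaves on surfaces}

The next two lemmas hold on any $S$.

\begin{lemma}
  \label{lem: two equations}
  Let $A, B \in \Dbcoh(S)$ satisfy $\RHom(B, A) = 0$. Put $F = \mH(A)$ and $G = \mH(B)$. Then
  \[
    \Ext^1(G, F) = 0, \qquad \dim \Hom(G, F) = \dim \Hom(F, G \otimes K_S).
  \]
\end{lemma}

\begin{proof}
  Consider the standard spectral sequence \cite[(3.1.3.4)]{bbd}
  \[
    E_2^{a, b} = \bigoplus_i \Ext^a(\mH^i(B), \mH^{i+b}(A)) \quad \Rightarrow \quad \Ext^{a+b}(B, A) = 0.
  \]
  It lives in the columns $a = 0, 1, 2$, so its only differentials are $d_2\colon E_2^{0, b} \to E_2^{2, b-1}$. Hence the middle column is zero and these differentials are isomorphisms. Summing over $b$ we get $\Ext^1(G, F) = 0$ and $\Hom(G, F) \iso \Ext^2(G, F)$. It remains to apply Serre duality.
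\end{proof}

For a sheaf $F$ and a closed subset $Z \subset S$, let $F_Z \subset F$ be the largest subsheaf set-theoretically supported on $Z$.

\begin{lemma}
  \label{lem: mukai}
  If $F$ and $G$ are sheaves with $\Ext^1(G, F) = 0$, then $\Ext^1(G_Z, F_Z) = 0$.
\end{lemma}

\begin{proof}
  The quotients $F/F_Z$ and $G/G_Z$ have no nonzero subsheaves supported on $Z$. Thus $\Hom(G_Z, F/F_Z) = 0$ and, by Serre duality, $\Ext^2(G/G_Z, F_Z) = 0$. So in
  \[
    \Ext^1(G, F_Z) \to \Ext^1(G_Z, F_Z) \to \Ext^1(G_Z, F)
  \]
  the first map is surjective and the second is injective. Their composition factors through $\Ext^1(G, F) = 0$.
\end{proof}


\section{Semiorthogonal decompositions and skyscraper sheaves}
\label{sec: projections}

\begin{setting}
  \label{set: projections}
  Let $\Dbcoh(S) = \langle \mA, \mB \rangle$ be a semiorthogonal decomposition, let $p \in S$ be a point, and let
  \[
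    B \to \O_p \to A
  \]
  be the projection triangle, with $B \in \mB$ and $A \in \mA$. Put $G = \mH(B)$ and $F = \mH(A)$, so that Lemma~\ref{lem: two equations} applies.

  Since $\O_p^\vee[2] \iso \O_p$, the projection triangle for the decomposition $\langle \mB^\vee, \mA^\vee \rangle$ is
  \[
    A^\vee[2] \to \O_p \to B^\vee[2].
  \]
  We call it the \emph{dual triangle}. In it $\mH(A^\vee)$ plays the role of $G$, and $\mH(B^\vee)$ that of $F$.
\end{setting}

\begin{lemma}
  \label{lem: exact sequence}
  In Setting~\textup{\ref{set: projections}} the following holds.
  \begin{enumerate}
  \item If $p$ lies in the support of an object of $\mB$, then $B \neq 0$. Each of $A$ and $B$ either is zero or has $p$ in its support.
  \item If $B \neq 0$, then $\mH^{i-1}(A) \iso \mH^i(B)$ for $i \neq 0$, and $\mH^{-1}(A)$ is the kernel of a surjection $\mH^0(B) \to \O_p$. In particular, there is an exact sequence
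    \[
      0 \to F \to G \to \O_p \to 0.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  By semiorthogonality $\RHom(X, B) \iso \RHom(X, \O_p)$ for all $X \in \mB$, including $X = B$, and $\RHom(A, A) \iso \RHom(\O_p, A)$. This gives (1).

  For (2), let $n$ be the largest integer with $p \in \supp \mH^n(B)$. Morphisms to $\O_p$ may be computed near $p$, where $B[n]$ lies in nonpositive degrees. So a surjection $\mH^n(B) \to \O_p$ is induced by a morphism $B[n] \to \O_p$. As $B[n] \in \mB$, this morphism factors through $B \to \O_p$. Therefore $\mH^0(B) \to \O_p$ is surjective, and (2) follows from the long exact sequence of cohomology sheaves.
\end{proof}

\begin{definition}
  A sheaf on $S$ is \emph{clean} if it has no nonzero subsheaf supported on a point or on an irreducible curve of positive self-intersection.
\end{definition}

On $\P^2$ a sheaf is clean if and only if it is torsion-free.

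\begin{proposition}
  \label{prop: clean}
  In Setting~\textup{\ref{set: projections}} assume that $A \neq 0$ and $B \neq 0$.
  \begin{enumerate}
  \item The sheaves $F$ and $\mH(B^\vee)$ are clean.
  \item If $G$ is not clean, then $F$ is locally free of positive rank near $p$, and $\mH(A^\vee)$ is clean.
  \end{enumerate}
  In particular, $G$ is clean after possibly passing to the dual triangle.
\end{proposition}

\begin{remark}
  For $\mB = \langle \O \rangle$ on $\P^2$ we have $G = \O$ and $F = \mathcal{I}_p$. In the dual triangle these become $\O \oplus \O_p$ and $\O$. So the dualization cannot be omitted.
\end{remark}

\begin{proof}
  (1) Let $Z$ be a point or an irreducible curve with $Z^2 > 0$. The subsheaf $F_Z \subset G_Z$ has colength at most one. By Lemma~\ref{lem: mukai} and (\ref{eqn: riemann-roch}),
  \[
    \dim \Hom(G_Z, F_Z) + \dim \Ext^2(G_Z, F_Z) = \chi(G_Z, F_Z) = - c_1(G_Z)^2.
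  \]
  If $G_Z$ had one-dimensional support, the right hand side would be negative. So $G_Z$ has finite length, the right hand side is zero, and $\Ext^2(G_Z, F_Z) = 0$. Since $G_Z \otimes K_S \iso G_Z$, Serre duality gives $\Hom(F_Z, G_Z) = 0$, and hence $F_Z = 0$. Thus $F$ is clean. The same argument for the dual triangle shows that $\mH(B^\vee)$ is clean.

  (2) Suppose that $G_Z \neq 0$ for some $Z$ as above. By (1) it meets $F$ trivially, so it maps isomorphically onto $\O_p$, and $G \iso F \oplus \O_p$. Now $\Ext^1(G, F) = 0$ gives $\Ext^1(\O_p, F) = 0$. By Serre duality $\Ext^1(F, \O_p) = 0$, which means that $F$ is locally free near $p$. Its rank is positive since $p \in \supp(A)$. Then $\mH(A^\vee)$ is also locally free near $p$, so $\O_p$ is not a direct summand of it. By the beginning of this paragraph, applied to the dual triangle, $\mH(A^\vee)$ is clean.
\end{proof}

Once $B$ is known to be a vector bundle, the classical results apply as in \cite[Sec.~4]{pirozhkov}.

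\begin{lemma}
  \label{lem: bundle case}
  In Setting~\textup{\ref{set: projections}} assume that $S$ is a del Pezzo surface and $B$ is a vector bundle. Then $\mB = \langle N_1, \ldots, N_k, \mC \rangle$, where $N_1, \ldots, N_k$ is an exceptional collection and $\mC$ is an admissible subcategory consisting of torsion objects.
\end{lemma}

\begin{proof}
  For $i > 0$ we have $\Ext^i(B, B) \iso \Ext^i(B, \O_p) = 0$. By Theorem~\ref{thm: classical} the bundle $B$ is a direct sum of stable exceptional bundles. List the distinct ones as $N_1, \ldots, N_k$ in order of nondecreasing slope. There are no higher $\Ext$'s between them, and a nonzero map between non-isomorphic stable bundles strictly raises the slope. So they form an exceptional collection in $\mB$. Let $\mC$ be its left orthogonal in $\mB$. For $X \in \mC$ we have $\RHom(X, \O_p) \iso \RHom(X, B) = 0$, so $X$ is torsion.
\end{proof}


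\section{Classification on the projective plane}
\label{sec: plane}

We can now prove the main theorem.

\begin{theorem}
  \label{thm: plane}
  Let $\mB \subset \Dbcoh(\P^2)$ be an admissible subcategory. Then the collection $\langle \O, \O(1), \O(2) \rangle$ has a mutation such that some subcollection of it generates $\mB$.
\end{theorem}

It follows from a description of the projections of a skyscraper sheaf.

\begin{proposition}
  \label{prop: plane}
  In Setting~\textup{\ref{set: projections}} with $S = \P^2$, at least one of $B$ and $A[-2]$ is a vector bundle, possibly zero.
\end{proposition}

\begin{proof}[Proof that Proposition~\textup{\ref{prop: plane}} implies Theorem~\textup{\ref{thm: plane}}]
  Put $\mA = \mB^\perp$. By Theorem~\ref{thm: classical}~(3) and Corollary~\ref{cor: one is enough} it suffices to show that one of $\mA$ and $\mB$ is generated by an exceptional collection. This property is preserved by duality. So we pick a point $p$ and assume, by the proposition, that $B$ is a vector bundle. It remains to show that the subcategory $\mC$ from Lemma~\ref{lem: bundle case} is zero.

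  If it is not, take a point $q$ in the support of an object of $\mC$. Both projections of $\O_q$ with respect to $\langle \mC^\perp, \mC \rangle$ are torsion, and the one in $\mC$ is nonzero. By the proposition the other one is zero, so $\O_q \in \mC$. Then all objects of $\mC^\perp$ are supported away from $q$. Thus both $\mC$ and $\mC^\perp$ consist of torsion objects, which is absurd since together they generate $\Dbcoh(\P^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop: plane}}]
  We may assume that $A$ and $B$ are nonzero. The statement is unchanged by passing to the dual triangle, so by Proposition~\ref{prop: clean} we may assume that $F$, $G$, and $\mH(B^\vee)$ are torsion-free.

  Let $\ell$ be a nonzero linear form vanishing at $p$. Since $G/F \iso \O_p$, multiplication by $\ell$ maps $G(-1)$ into $F$. To a morphism $\varphi\colon F \to G(-3)$ we associate the composition
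  \[
    G(-1) \xrightarrow{\ \ell\ } F \xrightarrow{\ \varphi\ } G(-3) \xrightarrow{\ \ell\ } F(-2).
  \]
  The outer arrows are generically isomorphisms and the sheaves are torsion-free, so this assignment is injective. Together with Lemma~\ref{lem: two equations} it gives
  \[
    \dim \Hom(G, F) = \dim \Hom(F, G(-3)) \leq \dim \Hom(G, F(-1)).
  \]
  Hence for \emph{every} nonzero linear form the injective multiplication map $\Hom(G, F(-1)) \to \Hom(G, F)$ is bijective. So any morphism $G \to F$ vanishes along every line, and since $F$ is torsion-free, $\Hom(G, F) = 0$.

  For $i \neq 0$ the sheaf $\mH^i(B)$ is a direct summand of both $G$ and $F$ by Lemma~\ref{lem: exact sequence}, so it is zero. Thus $B$ is a sheaf. For $i > 0$ the torsion sheaf $\sExt^i(B, \O)$ is a direct summand of the torsion-free sheaf $\mH(B^\vee)$, so it is zero as well. Therefore $B$ is a vector bundle.
\end{proof}


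\section{Del Pezzo surfaces and phantoms}
\label{sec: phantoms}

From now on $S$ is a del Pezzo surface, and $E \in |{-K_S}|$ is a fixed smooth curve. It is ample, so it is irreducible, has $E^2 > 0$, and meets the support of every nonzero clean sheaf. The \emph{degree} of a curve $C$ is $C \cdot E$, and the degree of an object $X$ is $c_1(X) \cdot E$. Restrictions of sheaves to $E$ are not derived.

\subsection{Clean torsion sheaves}
\label{ssec: clean torsion}

By the adjunction formula an irreducible curve $C \subset S$ with $C^2 \leq 0$ is smooth and rational. It is either a $(-1)$-curve, of degree one, or a \emph{conic}, with $C^2 = 0$ and of degree two. So a nonzero clean torsion sheaf $T$ is pure of dimension one, its support cycle $D$ is a sum of $(-1)$-curves and conics, and $\deg T = D \cdot E > 0$.

If $D$ is reduced, then $\mathcal{I}_D \cdot T$ has finite support and hence vanishes, so $T$ is a torsion-free sheaf of rank one on $D$. In particular, a clean torsion sheaf of degree one is a line bundle on a $(-1)$-curve. Recall that such a sheaf is an exceptional object.

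\subsection{Restricting to the anticanonical curve}

The following count takes the place of the autoequivalence of $\Dbcoh(E)$ used in \cite{pirozhkov,borisov-kemboi}.

\begin{lemma}
  \label{lem: simple}
  In Setting~\textup{\ref{set: projections}} assume that $p \in E$, that $B \neq 0$, and that $G$ is clean. Let $M$ be the kernel of the surjection $G|_E \to \O_p$. Then $\End(M) = \kk$.
\end{lemma}

\begin{proof}
  As $G$ has no subsheaves supported on $E$, and $p \in E$, we have $G(-E) \subset F \subset G$ and $M = F/G(-E)$. Let $\Lambda$ be the space of endomorphisms of $G$ preserving $F$, and let $\Lambda'$ be the space of endomorphisms of $F$ preserving $G(-E)$. Restriction to $F$ is a map $\Lambda \to \Lambda'$. Restriction to $G(-E)$ followed by the twist by $\O(E)$ is a map $\Lambda' \to \Lambda$. Neither changes an endomorphism over $S \setminus E$, and endomorphisms of $F$ and $G$ are determined by their restrictions to this open set. So the two maps are mutually inverse.

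  Now consider the sequences
  \begin{gather*}
    0 \to \Hom(G, F) \to \Lambda \to \End(\O_p) \to 0, \\
    0 \to \Hom(F, G(-E)) \to \Lambda' \to \End(M) \to 0.
  \end{gather*}
  Both are left exact by definition, and the first is exact since $\mathrm{id}_G \in \Lambda$. The space $\Ext^1(F, G(-E))$ is Serre dual to $\Ext^1(G, F) = 0$. So every endomorphism of $M$ lifts to an endomorphism of $F$, which necessarily preserves $G(-E)$, and the second sequence is exact too. The left terms have the same dimension by Lemma~\ref{lem: two equations}. Hence so do the right terms.
\end{proof}

The sheaf $M$ comes with a decomposition
\begin{equation}
  \label{eqn: summands}
  M = \ker\big(\mH^0(B)|_E \to \O_p\big) \oplus \bigoplus_{i \neq 0} \mH^i(B)|_E,
\end{equation}
and by the lemma exactly one summand is nonzero. A clean sheaf is free at the generic point of $E$, so restriction to $E$ preserves its rank. Thus, under the assumptions of the lemma, at most one cohomology sheaf of $B$ has positive rank, and
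\begin{equation}
  \label{eqn: ranks}
  |\rk B| = \rk G = \rk_E M.
\end{equation}

\begin{corollary}
  \label{cor: degree two}
  In Setting~\textup{\ref{set: projections}} assume that $p \in E$, that $A$ and $B$ are nonzero, and that $\rk B = 0$. Then $G$ is a clean torsion sheaf of degree two.
\end{corollary}

\begin{proof}
  Suppose that $G$ is clean. By (\ref{eqn: ranks}) it is torsion and $M$ has finite length. Since $\End(M) = \kk$, this length is one. So $G|_E$ has length two, and $\deg G = \chi(G) - \chi(G(-E)) = 2$.

  If $G$ were not clean, then by Proposition~\ref{prop: clean} the object $A$ would not be torsion, while $\mH(A^\vee)$ would be clean. As $\rk A = -\rk B = 0$, the previous paragraph applied to the dual triangle would show that $A^\vee$ is torsion, a contradiction.
\end{proof}

\subsection{Subcategories of rank zero}

It costs nothing to treat a class of subcategories larger than phantoms.

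\begin{proposition}
  \label{prop: rank zero}
  Let $\mB \subset \Dbcoh(S)$ be a nonzero admissible subcategory all of whose objects have rank zero. Then $\mB$ contains a line bundle on a $(-1)$-curve.
\end{proposition}

\begin{proof}
  We use Setting~\ref{set: projections} with $\mA = \mB^\perp$, at first for an arbitrary point $p$. Let $Y \in \Dbcoh(S)$, and let $Y'$ be its projection to $\mB$. By (\ref{eqn: riemann-roch}) the Euler form is symmetric on $\mB$, so
  \[
    \chi(B, Y) = \chi(B, Y') = \chi(Y', B) = \chi(Y', \O_p) = \rk Y' = 0.
  \]
  Thus $B$ is numerically trivial: $c_1(B) = 0$ and $\chi(B) = 0$. In particular $B \not\iso \O_p$, so $A \neq 0$.

  Choose $p$ with $B \neq 0$. The subsheaf $F \subset G$ is nonzero and clean, so $\supp(B)$ meets $E$. Replacing $p$ by a point of the intersection, we may assume by Lemma~\ref{lem: exact sequence}~(1) that $p \in E$ and $B \neq 0$. Then $G$ is a clean torsion sheaf of degree two by Corollary~\ref{cor: degree two}.

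  Since $\deg B = 0$, the object $B$ has exactly two nonzero cohomology sheaves, $L = \mH^0(B)$ and $L' = \mH^i(B)$ with $i$ odd, and both have degree one. So they are line bundles on $(-1)$-curves. They have the same $c_1$, so the two curves coincide, and the same $\chi$, so $L \iso L'$. The object $B$ is glued from them by a class in $\Ext^{|i|+1}(L, L) = 0$. Hence $B \iso L \oplus L[-i]$ and $L \in \mB$.
\end{proof}

\begin{theorem}
  \label{thm: no phantoms}
  If $S$ is a del Pezzo surface, then every nonzero admissible subcategory $\mB \subset \Dbcoh(S)$ has $K_0(\mB) \neq 0$.
\end{theorem}

\begin{proof}
  Either $\mB$ contains an object of nonzero rank, or by Proposition~\ref{prop: rank zero} it contains an object of degree one. In both cases the class of that object is nonzero.
\end{proof}


\section{Classification on del Pezzo surfaces}
\label{sec: del pezzo}

We keep the notation of Section~\ref{sec: phantoms}. Proposition~\ref{prop: plane} remains true on $S$ for a general point of $E$, with one extra case which comes from conic bundles.

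\begin{lemma}
  \label{lem: trichotomy}
  In Setting~\textup{\ref{set: projections}} assume that $p \in E$ and that $p$ lies on no $(-1)$-curve. Then either one of $B$ and $A[-2]$ is a vector bundle, possibly zero, or $B$ is a line bundle on a conic.
\end{lemma}

\begin{proof}
  We may assume that $A$ and $B$ are nonzero. We claim that \emph{if $G$ is clean, then $B$ is a sheaf}. Indeed, if the first summand in (\ref{eqn: summands}) were zero, then $\mH^0(B)|_E \iso \O_p$. So $\mH^0(B)$ would be a clean torsion sheaf of degree one, supported on a $(-1)$-curve through $p$. Therefore it is the other summands that vanish. For $i \neq 0$ the clean sheaf $\mH^i(B)$ is thus supported away from $E$, so it is zero.

  Suppose that $\rk B = 0$. By Corollary~\ref{cor: degree two} and the claim, $B$ is a clean torsion sheaf of degree two. A component of its support passing through $p$ has to be a conic, so $B$ is a line bundle on that conic by Subsection~\ref{ssec: clean torsion}.

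  Suppose that $\rk B \neq 0$. We show that one of $B$ and $A[-2]$ is a vector bundle, and for this we may assume by duality that $G$ is clean. Then $B$ is a sheaf of positive rank. So $A^\vee[2]$ has negative rank, and by the claim $\mH(A^\vee)$ is not clean. Proposition~\ref{prop: clean}~(2) for the dual triangle shows that $\mH(B^\vee)$ is locally free near $p$, and hence so is $B$.

  The sheaf $M$ on the smooth curve $E$ is indecomposable of positive rank, so it is locally free. Thus the fibers of $B$ at the points of $E \setminus \{p\}$ have dimension $\rk B$, and $B$ is locally free at these points too. So for $i > 0$ the sheaves $\sExt^i(B, \O)$ are supported away from $E$. They are direct summands of the clean sheaf $\mH(B^\vee)$, hence they vanish, and $B$ is a vector bundle.
\end{proof}

\begin{lemma}
  \label{lem: conic}
  In Setting~\textup{\ref{set: projections}} assume that $B$ is a line bundle on a conic $C$. Then $\mB$ contains an exceptional object.
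\end{lemma}

\begin{proof}
  The linear system $|C|$ defines a conic bundle $\pi\colon S \to \P^1$. It has a section, and each fiber $C_t$ is either a conic or a union of two $(-1)$-curves meeting transversely at one point.

  Fix $t \in \P^1$, choose $q \in C_t \cap E$, and let $B_q$ be the projection of $\O_q$ to $\mB$. Since $S$ is rational, $[\O_q] = [\O_p]$ in $K_0(S)$, and hence $[B_q] = [B]$. This class has rank zero and differs from $0$ and $[\O_q]$. By Corollary~\ref{cor: degree two} the sheaf $\mH(B_q)$ is a clean torsion sheaf of degree two. Since $\deg B_q = 2$ as well, the odd cohomology sheaves of $B_q$ vanish. So the support cycle of $\mH(B_q)$ is a member of $|C|$. It passes through $q$, so it equals $C_t$, and $\mH(B_q)$ is a torsion-free sheaf of rank one on $C_t$.

  Such a sheaf is either a line bundle, or a direct sum of line bundles on the two components of a singular fiber. In the second case $B_q$ is a direct sum of shifts of these two sheaves, because its cohomology lies in even degrees and $\Ext^{\geq 3}$ vanishes between sheaves on $S$. These summands are exceptional, and we are done. So we may assume that for every $t$ the object $B_q \in \mB$ is a line bundle $L_t$ on $C_t$.

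  Since $\chi(L_t) = \chi(B)$, the total degree $d$ of $L_t$ does not depend on $t$. A line bundle on $C_t$ is determined by its degrees on the components. Twisting by a component of a singular fiber changes the two degrees on that fiber by $-1$ and $1$, and does not affect other fibers. So, starting from $\O(d\Sigma)$ for a section $\Sigma$, we obtain a line bundle $L$ on $S$ with $L|_{C_t} \iso L_t$ for all $t$. For $X \in \mA$ and $t \in \P^1$ we have
  \[
    \RHom_{\P^1}\big(\O_t, R\pi_*(L^\vee \otimes X)\big) \iso \RHom_S(L_t, X) = 0.
  \]
  Therefore $R\pi_*(L^\vee \otimes X) = 0$, and $\RHom(L, X) = 0$. So the exceptional object $L$ lies in ${}^\perp\mA = \mB$.
\end{proof}

\begin{theorem}
  \label{thm: del pezzo}
  If $S$ is a del Pezzo surface, then every admissible subcategory of $\Dbcoh(S)$ is generated by a subcollection of a full exceptional collection.
\end{theorem}

\begin{proof}
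  It suffices to find an exceptional object in every nonzero admissible subcategory $\mB$. Indeed, we may then pass to its orthogonal in $\mB$ and repeat. The process stops because $K_0(S)$ has finite rank, and Theorem~\ref{thm: classical}~(3) completes the resulting collection. By Proposition~\ref{prop: rank zero}, this process already shows that an admissible subcategory consisting of torsion objects is generated by an exceptional collection.

  Put $\mA = \mB^\perp$. There are finitely many $(-1)$-curves on $S$, so we can choose $p$ as in Lemma~\ref{lem: trichotomy}. If $B$ is a line bundle on a conic, we apply Lemma~\ref{lem: conic}. Otherwise Lemma~\ref{lem: bundle case} applies to $\langle \mA, \mB \rangle$ or to its dual. Combined with the torsion case, it shows that one of $\mA$ and $\mB$ is generated by an exceptional collection. By Corollary~\ref{cor: one is enough} both are, and in particular $\mB$ contains an exceptional object.
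\end{proof}


\begin{thebibliography}{BGKS15}

\bibitem[Add16]{addington}
N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

\bibitem[BBD82]{bbd}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGKS15]{BGKS}
C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov, and P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem[BK90]{bondal-kapranov}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[BK24]{borisov-kemboi}
L.~Borisov and K.~Kemboi, \emph{Non-existence of phantoms on some non-generic blowups of the projective plane}, arXiv:2405.01683.

\bibitem[Dre86]{drezet}
J.-M.~Drezet, \emph{Fibr\'es exceptionnels et suite spectrale de Beilinson g\'en\'eralis\'ee sur $\P_2(\mathbb{C})$}, Math. Ann. \textbf{275} (1986), 25--48.

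\bibitem[GO13]{gorchinsky-orlov}
S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem[Gor89]{gorodentsev}
A.~Gorodentsev, \emph{Exceptional bundles on surfaces with a moving anticanonical class}, Math. USSR-Izv. \textbf{33} (1989), 67--83.

\bibitem[GR87]{gorodentsev-rudakov}
A.~Gorodentsev and A.~Rudakov, \emph{Exceptional vector bundles on projective spaces}, Duke Math. J. \textbf{54} (1987), 115--130.

\bibitem[KO15]{kawatani-okawa}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[KO95]{kuleshov-orlov}
S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem[Kra24]{krah}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

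\bibitem[Muk87]{mukai}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[MXY25]{ma-xiong-yang}
S.~Ma, Y.~Xiong, and S.~Yang, \emph{A new phantom on a rational surface}, arXiv:2511.07114.

\bibitem[Pir20]{pirozhkov}
D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, arXiv:2006.07643; Adv. Math. \textbf{424} (2023). We refer to the arXiv version.

\bibitem[Pir25]{pirozhkov-curves}
D.~Pirozhkov, \emph{Admissible subcategories supported on curves}, arXiv:2506.16567.

\end{thebibliography}

\end{document}
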